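# Entropy and chaos in one dimensional chains with polynomial potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines how much chaos a chain of particles with a polynomial on-site potential carries near its continuum limit. For every confining multi-well polynomial with nondegenerate critical points, the topological entropy is $(\Gamma+o(1))\,a\ln(1/a)$ as the coupling $a$ tends to zero outside a set of density zero. The constant $\Gamma$ solves a finite optimization problem on the graph of separatrices. For the fourth-order and eighth-order models there is no exceptional set, and $\Gamma$ equals $1/\pi^2$ and $4/(3\pi^2)$. In general the exceptional set cannot be removed: for a tilted double well the entropy repeatedly falls to at most half of its typical value, so it is not monotone in $a$.

## I. Introduction

Chains of particles in multi-well potentials model structural transitions, doped polymers and magnetic arrays. Their equilibrium configurations obey

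$$x_{n+1}-2x_n+x_{n-1}=a\,W'(x_n),\tag{1}$$

where $a>0$ weighs the potential against the springs. Simas, Nobrega and Bazeia [1] studied (1) numerically for

$$W_4=\tfrac14(1-x^2)^2,\qquad W_8=\tfrac89\left(\tfrac14-x^2\right)^2(1-x^2)^2 .$$

They followed the bifurcations and reported chaos for $a>6.605$ and $a>6.333$, respectively. For large $a$, chaos is rigorously understood through horseshoes [2,3].

Small $a$ is harder. Bak and coworkers [4] described chaotic states there as arrays of kinks pinned by the lattice. The pinning is an exponentially small splitting of separatrices, bounded from above by Fontich and Simó [5]. It has been computed for the standard and Hénon maps [6,7] and studied for generalized standard maps [8,9]. Gelfreich and Simó [10] observed numerically that it can oscillate with the parameter.

The closest entropy estimate I know is that of Slijepčević [11] for twist maps. It embeds a two-symbol shift, and for a splitting of this size it gives a lower bound of order $a$. Yomdin's theory of analytic maps [12,13] suggests an additional logarithm, but gives no constant.

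Here we find the exact leading term of the entropy for a general polynomial potential. Section II states the results, applies them to the two models and gives the proofs. Section III contains final comments.

## II. Results

Let $W$ be a real polynomial with $W\to+\infty$ at both ends, nondegenerate real critical points, and at least two local minima, called *wells*. Put $f=W'$, $p=\deg f$, $\epsilon=\sqrt a$ and $y_n=(x_{n+1}-x_n)/\epsilon$. Then (1) becomes the area-preserving map

$$F(x,y)=\big(x+\epsilon y,\ y+\epsilon f(x+\epsilon y)\big).$$

A bounded solution satisfies $f(\sup x_n)\le0\le f(\inf x_n)$, so it lies between the extreme zeros of $f$. Since $|y_{n+1}-y_n|\le C\epsilon$, the $y_n$ are bounded too. The bounded orbits thus form a compact set $\Lambda$, contained in a fixed ball for small $\epsilon$. Let $h(a)$ be the topological entropy of $F$ on $\Lambda$.

The continuum limit is $\ddot x=f(x)$. Each well $v$ is a saddle of this flow, with exponent $\mu_v=\sqrt{W''(v)}$. A *separatrix* $S$ is a nonconstant solution $x_S(t)$ that tends to wells as $t\to\pm\infty$. Let $|{\rm Im}\,t|<\rho_S$ be its maximal strip of holomorphy.

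Consider a cyclic sequence of separatrices $S_1,\dots,S_m$, where $S_j$ ends at the well $v_j$ at which $S_{j+1}$ starts. Put $\sigma_j=+$ if the motion passes through $v_j$, and $\sigma_j=-$ if it turns back. Assign to each visit a *depth* $r_j$ from the finite set $\{\rho_S\}$.

- Step $j$ is *active* if $r_{j-1},r_j\ge\rho_{S_j}$.
- The cycle is *admissible* if $(r_j,\sigma_j)=(r_{j-1},\sigma_{j-1})$ at every inactive step.

Define

$$\Gamma=\max_{\text{admissible cycles}}\ \frac{\#\{\text{active steps}\}}{2\pi\sum_j r_j/\mu_{v_j}} .\tag{2}$$

This is a maximal cycle ratio in a finite graph with vertices $(S,\sigma,r)$. It is positive, because a separatrix followed by its reverse is admissible at depth $\rho_S$.

**Theorem 1.** *For every such $W$,*

$$\limsup_{a\to0}\frac{h(a)}{a\ln(1/a)}=\Gamma .$$

*The ratio converges to $\Gamma$ as $a\to0$ outside a set $\mathcal X$ with $|\mathcal X\cap(0,a)|=o(a)$. If each $x_S$ has only one singularity on the line ${\rm Im}\,t=\rho_S$, then $\mathcal X$ can be taken empty.*

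The formula has a simple meaning. A visit of depth $r$ lasts about $2\pi r/(\mu a)$ sites. At an active step the lattice pins the kink, which can then choose among about $1/a$ positions.

### A. The fourth-order model

The separatrices of $W_4$ are $\pm\tanh(t/\sqrt2)$. Thus $\mu=\sqrt2$ and $\rho=\pi/\sqrt2$, with one singularity on the critical line. Theorem 1 gives

$$h(a)\sim\frac1{\pi^2}\,a\ln\frac1a\qquad(a\to0).$$

A small tilt destroys the convergence.

**Theorem 2.** *Let $W=W_4+bx$, with $b>0$ fixed and sufficiently small. Then*

$$\liminf_{a\to0}\frac{h(a)}{a\ln(1/a)}\le\frac\Gamma2 .$$

*In particular, $h$ is not monotone on any interval $(0,a_0)$.*

### B. The eighth-order model

The wells of $W_8$ are $\pm1$, with $\mu=2$, and $\pm\frac12$, with $\mu=1$. The separatrices solve $\dot x=\pm\frac13(4x^2-1)(1-x^2)$. For $P=4x^3-3x$ this reads $\dot P=\pm(1-P^2)$, so

$$4x_S^3-3x_S=\pm\tanh t .$$

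The function $\tanh$ omits the critical values $\pm1$ of $P$. Hence every separatrix has $\rho=\pi/2$, with one singularity on the critical line.

Separatrices join only neighbouring wells, so at least half of the visits in a cycle are to $\pm\frac12$. The mean of $1/\mu$ is therefore at least $3/4$, with equality for the cycle between $\frac12$ and $1$. This gives

$$h(a)\sim\frac4{3\pi^2}\,a\ln\frac1a\qquad(a\to0).$$

### C. The separatrix map

We write $\langle r\rangle=e^{-2\pi r/\epsilon}$. The symbol $\rho'$ denotes an arbitrary number below $\rho_S$, and constants may depend on it. We begin with Moser's normal form [14], in a uniform version as in [5].

**Lemma 1.** *Let $\epsilon$ be small and complex, with $|\arg\epsilon|<\pi/8$. Near each saddle there are coordinates on a fixed bidisc in which*

$$F(\xi,\eta)=(\xi e^{\epsilon\omega},\eta e^{-\epsilon\omega}),\qquad x=v+X(\xi,\eta).$$

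*Here $X$ is symmetric and $\omega$ depends only on $I=\xi\eta$. Both are holomorphic in $\epsilon$, real for real $\epsilon$, and within $O(\epsilon^2)$ of their limits. The limit of $\omega(0)$ is $\mu_v$.*

*Proof.* Write $f(v+X)=\mu^2X+g(X)$. Let $X_k$ collect the monomials $\xi^i\eta^j$ with $i-j=k$, and impose $X_1=\xi$, $X_{-1}=\eta$. The recurrence becomes

$$D_kX_k=g(X)_k,\qquad D_k=4\epsilon^{-2}\sinh^2(k\epsilon\omega/2)-\mu^2 .$$

By symmetry, $k=\pm1$ give a single equation, which determines $\omega(I)$ near $\mu$. For the other $k$, the multipliers $1/D_k$ are holomorphic in $\omega$, bounded, and within $O(\epsilon^2)$ of their limits, uniformly in $k$.

Use the algebra norm $\sum_k\sup|X_k|$ on a bidisc of small radius $\varrho$. On the ball $\|X-\xi-\eta\|\le C\varrho^2$, the function $\omega$ is Lipschitz in $X$, and $X_k\mapsto g(X)_k/D_k$ is a contraction with constant $O(\varrho)$. Its fixed point has the stated properties. Together with the difference quotient $y$, it defines coordinates on a smaller bidisc. ∎

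Let $\epsilon$ be real. Invariance forces the area form to be $j(I)\,d\xi\wedge d\eta$. So $F$ is the time-$\epsilon$ map of the local Hamiltonian $E=\int_0^Ij\omega\,dI$, which converges to $\frac12y^2-W(x)+W(v)$. An orbit passes through the well if $E>0$ and turns back if $E<0$.

At the two ends of $S$, take time and energy as coordinates, and extend them by $\Psi(t+\epsilon,E)=F\Psi(t,E)$. This gives symplectic flow boxes $\Psi^u$ and $\Psi^s$. Choose the time origins so that both converge to the same flow box of the limit equation. The convergence holds on compact subsets of $|{\rm Im}\,t|<\rho_S$, for small $E$. Therefore

$$\Psi^u(t,E)=\Psi^s\big(t+A(t,E),\,E+B(t,E)\big),$$

where $A$ and $B$ are small, holomorphic and $\epsilon$-periodic in $t$. Shifting contours shows that their $k$-th Fourier coefficients are $O(\langle|k|\rho'\rangle)$. Hence $A_t$ and $B_t$ are exponentially small. So is $B_E$, because $(1+A_t)(1+B_E)-A_EB_t=1$.

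Put $\phi(t)=B(t,0)$ and $\delta_S=\max_{\mathbb R}|\phi|$. We claim that

$$\int_0^\epsilon\phi\,\big(1+A_t(t,0)\big)\,dt=0 .\tag{3}$$

Indeed, $F^*(y\,dx)-y\,dx$ is the differential of $\epsilon[\frac12y^2+W(x+\epsilon y)]$, and this function has the same value at the two saddles. Integrate $y\,dx$ over one period of each invariant curve, and use that $y\,dx-E\,dt$ is exact in the stable flow box. This gives (3). Consequently the mean of $\phi$ is $o(\delta_S)$, and

$$\delta_S=O(\langle\rho'\rangle).\tag{4}$$

An orbit has a kink of type $S$ at position $s$ if its $n$-th point is $\Psi_S^u(\epsilon(n-s),E)$ for $n$ near $s$. Lemma 1 yields an exact form of the separatrix map [15]:

$$E_j=E_{j-1}+B,\qquad s_{j+1}=s_j+\frac1\epsilon\left[\frac{\ln(1/|E_j|)}{\omega(E_j)}+T(E_j)-A\right].\tag{5}$$

Here $A$ and $B$ belong to $S_j$ and are evaluated at $(-\epsilon s_j,E_{j-1})$. The function $T$ is holomorphic and uniformly bounded. The sign of $E_j$ selects the outgoing branch. If that branch is not a separatrix, the orbit is not in $\Lambda$.

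Define $d_j$ by $|E_j|=\langle d_j\rangle$. For $d_j$ in a compact subset of $(0,\infty)$,

$$|E_j-E_{j-1}|\le\delta_{S_j}+e^{-c/\epsilon}|E_{j-1}|,\qquad s_{j+1}-s_j=\frac{2\pi d_j}{\mu_{v_j}a}+O(1/\epsilon).\tag{6}$$

### D. The size of the splitting

**Proposition 2.** *One has $\delta_S=\langle\rho_S+o(1)\rangle$ as $a\to0$ outside a set of density zero. No exception is needed if $x_S$ has a single singularity on ${\rm Im}\,t=\rho_S$.*

The proof uses Lazutkin's inner equation [6,8] and the positivity of its asymptotic coefficients, an idea found in [7,16]. I claim no priority where the proposition overlaps with [6–9]. To treat several singularities, we rotate $\epsilon$ into the complex plane, where one of them dominates.

Write $\nabla g(z)=g(z+1)-g(z)$, let $\Delta$ be the centred second difference, and put $q=-{\rm Im}\,z$.

**Lemma 3.** *Let $g$ be holomorphic on a rectangle $R\le q\le Y$ of width between 2 and 4. If $2\pi(k-1)<\nu<2\pi k$, then*

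$$\sup e^{\nu q}|g|\le C_\nu\Big(\sup_{\rm ends}e^{\nu q}|g|+\sup e^{\nu q}|\nabla g|\Big),$$

*where the ends are $q\le R+1$ and $q\ge Y-1$.*

*Proof.* Integrate $g(\zeta)\,e^{2\pi ik(\zeta-z)}/(e^{2\pi i(\zeta-z)}-1)$ around the subrectangle $|{\rm Re}(\zeta-z)|\le\frac12$. The result is $g(z)$. The two vertical sides combine into an integral of $\nabla g$. After inserting the weight, the kernel decays exponentially in both directions. Points near the vertical sides are reached by one step of $\nabla g$. ∎

*Proof of Proposition 2.*

**Step 1: a measure of the splitting.** The solution $x_S$ is holomorphic and bounded in the half-planes where $|{\rm Re}\,t|$ is large. Hence $\rho=\rho_S$ is finite, by Liouville's theorem. Energy conservation shows that every singularity on ${\rm Im}\,t=\rho$ is algebraic:

$$x_S\sim c_*(t-t_*)^{-\beta},\qquad\beta=2/(p-1).$$

So there are finitely many of them.

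Let $x^u(t)$ and $x^s(t)$ be the first components of $\Psi^u(t,0)$ and $\Psi^s(t,0)$. By Lemma 1 and the recurrence, they are entire in $t$ and holomorphic in $\epsilon$. The scheme (1) has second order. So $x^u=x_S+O(\epsilon^2)$, locally uniformly, wherever $x_S$ continues along the half-line $t-\epsilon\mathbb R_+$. The same holds for $x^s$ with $t+\epsilon\mathbb R_+$.

Choose the origin with $\dot x_S(0)\ne0$, and shift time by $O(\epsilon^2)$ so that $x^u(0)=x^s(0)=x_S(0)$. Define

$$w=x^s-x^u,\qquad \mathcal W(t)=w(t+\epsilon)\dot x^u(t)-w(t)\dot x^u(t+\epsilon),\qquad \mathcal M(\epsilon)=\max_{|z|\le3}|\mathcal W(\epsilon z)| .$$

The recurrence shows that $\mathcal W(t+\epsilon)-\mathcal W(t)$ is quadratic in $w$.

For real $\epsilon$, the normalization gives $A(0,0)=O(\delta_S)$. Hence $w=O(\langle\rho'\rangle)$ for $|t|\le5\epsilon$. Since $\Psi^s$ is symplectic, $\mathcal W=-\epsilon\phi+O(\langle2\rho'\rangle)$, and so

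$$\mathcal M\le C\delta_S+O(\langle2\rho'\rangle).\tag{7}$$

Now fix a small angle $\alpha=\arg\epsilon\neq0$. Exactly one of the singularities, $t_*$, minimizes $Y={\rm Im}(t_*/\epsilon)$. If there is only one singularity, we also allow $\alpha=0$.

The function $\ln\max_{|z|\le3}|w(\epsilon z)|$ is subharmonic in $1/\epsilon$ and bounded above. The Phragmén–Lindelöf principle extends the real estimate to nearby rays:

$$|w(\epsilon z)|\le e^{-7\pi Y/4}\qquad(|z|\le3).\tag{8}$$

In Steps 2–4 we prove that, along the ray,

$$\ln\mathcal M\ge-(2\pi+o(1))Y .\tag{9}$$

**Step 2: the inner limit.** Put $t=t_*+\epsilon z$. Multiply $x^u,x^s,x_S$ by $\epsilon^\beta/c_*$, and call the results $U^u,U^s,U_0$. Then

$$\Delta U^{u,s}=f_\epsilon(U^{u,s}),\qquad U_0''=f_\epsilon(U_0),\qquad f_\epsilon(U)\to\beta(\beta+1)U^p,$$

and $U_0=z^{-\beta}(1+O(|\epsilon z|^\beta))$. We claim that, for large $R$ and small $c$,

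$$|U^u-U_0|\le C|z|^{-\beta-2}\quad\text{if}\quad R\le|z|\le c/|\epsilon|,\quad {\rm Re}\,z\le|{\rm Im}\,z| .\tag{10}$$

Let $g=U^u-U_0$, and note that $p\beta=\beta+2$. As long as $|z^\beta g|$ is small,

$$|\Delta g|\le(\beta+2)^2|z|^{-2}|g|+C|z|^{-\beta-4}.$$

Move to the right along a horizontal line. Start at ${\rm Re}\,z=-c/|\epsilon|+O(1)$, where $g=O(|\epsilon|^{\beta+2})$ and $\nabla g=O(|\epsilon|^{\beta+3})$.

The function $G=C_1|{\rm Re}\,z|^{-\beta-2}$ satisfies $\Delta G\ge(\beta+2)(\beta+3)|{\rm Re}\,z|^{-2}G$. For large $C_1$, independent of $R$, induction gives $|g|\le G$ and $|\nabla g|\le\nabla G$ while $-{\rm Re}\,z\ge\frac12\max(|{\rm Im}\,z|,R)$. The relevant remainder of the line has length $O(|z|)$, and the coefficient is $O(|z|^{-2})$. Gronwall's inequality therefore loses only a constant there. For large $R$ the smallness assumption is preserved. This proves (10), and $U^s$ obeys its mirror image.

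By Montel's theorem, along a subsequence $U^{u,s}\to z^{-\beta}V^{u,s}$. The limits solve

$$\Delta U=\beta(\beta+1)U^p,\tag{11}$$

with $V^{u,s}=1+O(z^{-2})$. The two branches of $z^{-\beta}$ agree on the negative imaginary axis.

The equation for $V$ is invariant under $z\to-z$, and in fact $V^s(z)=V^u(-z)$. To see this, let $g=z^{-\beta}(V^s(z)-V^u(-z))$ on the positive axis. Then $g=O(z^{-\beta-2})$ and

$$g(z)=\sum_{k\ge1}k\,\Delta g(z+k),\qquad|\Delta g|\le(\beta+2)^2z^{-2}|g| .$$

So $\sup z^{\beta+2}|g|$, taken over large $z$, is at most $\frac{\beta+2}{\beta+3}$ times itself. Hence $g=0$.

**Step 3: what happens if (9) fails.** Suppose that $\mathcal M\le e^{-(2\pi+2\kappa)Y}$ along a sequence, with $0<\kappa<\pi/2$. Express $w$ and $\mathcal W$ in inner variables on the rectangle $|{\rm Re}\,z|\le2$, $R\le q\le Y$.

The upper end of the rectangle has bounds independent of $\epsilon$. The lower end meets the line $t\in\epsilon\mathbb R$. Propagating (8) and the bound on $\mathcal M$ along that line costs only a power of $|\epsilon|$.

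On the rectangle, $|\Delta w|\le C|z|^{-2}|w|$. Apply Lemma 3 to $w$ and to $\nabla w$ with $\nu=3\pi/2$. For large $R$ this gives $w=O(e^{-3\pi q/2})$, and hence $\nabla\mathcal W=O(e^{-3\pi q})$. A further application gives $\mathcal W=O(e^{-(2\pi+\kappa)q})$.

Pass to the inner limit, and put $g=w/(U^u)'$. Then $g$ tends to zero as $q\to\infty$, and

$$\nabla g=\frac{\mathcal W(z)}{(U^u)'(z)\,(U^u)'(z+1)}=O\big(e^{-(2\pi+\kappa/2)q}\big).$$

The contour formula in the proof of Lemma 3, with $k=1$ and $Y\to\infty$, yields $g=O(e^{-2\pi q})$. Thus $V^s-V^u=O(e^{-2\pi|z|})$ on the negative imaginary axis. By symmetry the same holds on the positive one.

Let $V$ equal $V^s$ in the right half-plane and $V^u$ in the left. Then $V$ is even, and $V-1$ is a Cauchy integral over a circle and the two imaginary rays. Expanding the kernel gives an asymptotic series

$$V\sim\sum_{k\ge0}(-1)^kc_kz^{-2k},\qquad c_0=1,\qquad|c_k|\le C\,\frac{(2k-1)!}{(2\pi)^{2k}}\quad(k\ge1).\tag{12}$$

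**Step 4: the contradiction.** Write

$$\frac{(u/2)^2}{\sin^2(u/2)}=\prod_{l\ge1}\Big(1-\frac{u^2}{4\pi^2l^2}\Big)^{-2}=\sum_j\chi_ju^{2j},\qquad\chi_j\ge(2\pi)^{-2j}.$$

On formal series $\Delta=4\sinh^2(\partial/2)$. So (11) reads $U''=\beta(\beta+1)\sum_j(-1)^j\chi_j\partial^{2j}U^p$.

Let $c_j^{(p)}$ be the coefficients of $(\sum_i c_iu^i)^p$, and let $(\beta)_k$ denote the rising factorial. Then

$$(\beta+2k)(\beta+2k+1)\,c_k=\beta(\beta+1)\sum_{j=0}^k\chi_{k-j}\,(\beta+2+2j)_{2k-2j}\,c_j^{(p)} .$$

On the right, $c_k$ occurs with coefficient $(\beta+1)(\beta+2)$. For $k\ge1$ this is smaller than its coefficient on the left. By induction all $c_k$ are positive. The term $j=0$ alone gives

$$c_k\ge(\beta)_{2k}\,(2\pi)^{-2k}.$$

Since $\beta>0$, this contradicts (12) for large $k$. So (9) holds.

**Step 5: return to real $\epsilon$.** With a single singularity, (4), (7) and (9) at $\alpha=0$ finish the proof.

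Otherwise fix one singularity $t_1$, and consider the subharmonic functions

$$u_L(\lambda)=L^{-1}\ln\mathcal M\big(1/(L\lambda)\big)+2\pi\,{\rm Im}(t_1\lambda)$$

on $\frac14\le|\lambda|\le4$, $0\le\arg\lambda\le\pi/16$. As $L\to\infty$ they are bounded above, and they are at most $o(1)$ on the real edge. By (9) they are at least $-o(1)$ on each ray of small angle $\alpha>0$.

Suppose that $u_L\le-\theta$ on a subset of $[1,2]$ of measure at least $\theta$, for a sequence of $L$. Average harmonic measure over the segment $e^{i\alpha}[\frac12,3]$. That subset receives mass at least $c\theta$, uniformly for small $\alpha$. The nonreal boundary receives $O(\alpha)$. Thus $0\le-c\theta^2+C\alpha$, which is false for small $\alpha$.

Hence $u_L\to0$ in measure on $[1,2]$. Together with (4), (7) and a diagonal choice of $\theta$, this gives an exceptional set of density zero in $1/\epsilon$, and therefore in $a$. ∎

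### E. The lower bound for the entropy

Let $a\to0$ outside the exceptional sets of Proposition 2. By (3), the positive and negative parts of $\phi$ have comparable integrals. Also $|\phi'|\le\langle\rho_S-o(1)\rangle$. So $\max\phi$ and $-\min\phi$ are both $\langle\rho_S+o(1)\rangle$.

For each $S$, choose an interval of positions $s$, of length less than one, whose endpoints realize these two extrema. Fix an optimal cycle in (2), repeat it periodically, and take $\theta>0$ small.

A *crossing* at an active step $j$ is an arc of initial conditions with three properties:

- its orbits have followed the cycle up to $S_j$;
- $s_j$ traverses an integer translate of the chosen interval;
- $|E_{j-1}|\le2\langle\rho_{S_j}+\theta\rangle$ along the arc.

At the two ends of a crossing, $E_j$ has opposite signs and modulus at least $\langle\rho_{S_j}+\theta/2\rangle$. Since $r_j\ge\rho_{S_j}$, there is a subarc on which $E_j$ has sign $\sigma_j$ and $d_j$ traverses $[r_j+\theta,r_j+2\theta]$.

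At each following inactive step the width $\rho$ exceeds $r_j+3\theta$. By (4) and (6), the energy changes there only by a factor $1+O(e^{-c/\epsilon})$. The subarc therefore follows the cycle until the next active step $j'$.

By (6), $s_{j'}$ sweeps an interval of length at least $c\theta/a$. So each crossing at $j$ contains at least $c'\theta/a$ crossings at $j'$, with positions at least 2 apart.

Let the cycle have $N$ active steps. After $k$ rounds, the nested arcs give $(c'\theta/a)^{kN-1}$ forward orbits in a compact set. The time elapsed is at most

$$k\,\frac{2\pi}a\sum_j\frac{r_j+3\theta}{\mu_{v_j}} .$$

These orbits are separated by a distance that depends only on $\epsilon$, because sufficiently close orbits have corresponding kinks within distance one. The entropy of their forward closure is carried by its maximal invariant subset, which lies in $\Lambda$. Letting $a\to0$ and then $\theta\to0$ gives

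$$h(a)\ge(\Gamma-o(1))\,a\ln(1/a).$$

### F. The upper bound for the entropy

This part uses the numbers $\rho_S$ only through (4). It requires no transversality, and relies on three published results.

**(K)** The entropy of a smooth surface diffeomorphism on a compact invariant set is approximated by that of nearby horseshoes [17].

**(N)** On a fixed complex ball, $F$ is within $O(e^{-c/\epsilon})$ of the time-$\epsilon$ map of an analytic Hamiltonian field $G=(y,f(x))+O(\epsilon)$ [18].

**(BN)** Each member of dimension at most $d$ of a bounded subanalytic family is the union of $O(J^d)$ images of $(0,1)^d$, under maps with $|D^\alpha|\le\alpha!$ for $|\alpha|\le J$. For a semialgebraic set in a fixed space, the implied constant is polynomial in the total degree [19, Theorems 1 and 2].

We use (BN) after cutting the cubes into a fixed number of pieces and taking Taylor polynomials. The set is then within Hausdorff distance $2^{-J}$ of a union of images of $[-1,1]^d$ under polynomial maps of degree less than $J$. Each of these maps varies by at most $\frac14$ on the complex polydisc of radius 4.

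Following Yomdin [12], call a *chart* a real-symmetric holomorphic map $\gamma$ from $|u|<2$ into a fixed large ball of $\mathbb C^2$. An *$n$-refinement* of $\gamma$ is a real-symmetric holomorphic self-map $\psi$ of the disc such that $F^k\gamma\psi$ is a chart for all $k\le n$. It *covers* $\psi([-1,1])$.

Suppose that, for every chart, $Q$ such refinements cover $[-1,1]\cap\gamma^{-1}\Lambda$. Then

$$h\le n^{-1}\ln Q .\tag{13}$$

Indeed, iterate the refinement and use Cauchy's estimate. At any fixed resolution, the chart carries $O(Q^k)$ separated orbits of length $kn$ in $\Lambda$. Apply this to an analytic unstable arc of a periodic point in a horseshoe given by (K).

Fix a small $c_1>0$. The *layer* is the set of points of $\Lambda$ that lie in a bidisc or flow box with $|E|\le e^{-c_1/\epsilon}$.

**Lemma 4.** *Fix $M$ large and $\theta$ small, and let $n=\lfloor M/a\rfloor$. For small $a$, the layer points of any chart are covered by*

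$$Q\le C_M\,a^{-\Gamma M-C\theta M-C}$$

*$n$-refinements, where $C$ is independent of $M$ and $\theta$.*

*Proof.* Put $D=3M\max_v\mu_v/\epsilon$. A point entering a bidisc with $|\xi|$ or $|E|$ at most $e^{-D}$ remains there for $n$ iterates.

**Step 1: preparation.** Let $g$ be bounded and holomorphic on $|u|<2$. Then $[-1,1]$ can be covered by $C_M\epsilon^{-5}$ intervals with the following property. On each doubled complex disc, either $|g|\le e^{-D}$, or $g$ is constant up to a factor $1+O(\epsilon^2)$.

To see this, approximate $g$ within $e^{-3D}$ by a polynomial of degree $O(D)$. Take intervals of length at most $e^{-3D}$, or at most $\epsilon^2/D$ times the smaller of 1 and the distance to its zeros. This requires $O(D^3\epsilon^{-2})$ intervals.

Cut the chart into $O(1/\epsilon)$ equal pieces. A piece meeting the layer lies in a bidisc after $O(1/\epsilon)$ iterates. Restart time there, and prepare the two functions $\xi$ and $E$.

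The pieces that stay in the bidisc until time $n$ are finished. On each other relevant piece, $S_1$ is fixed, $s_1$ varies by $O(\epsilon)$, and $|E_0|\le2e^{-c_1/\epsilon}$. These bounds hold on the whole complex disc.

**Step 2: itineraries.** For a real layer point, let $s_1,\dots,s_N$ be the kink positions up to time $n$. Then $N\le CM$, and $|E_j|\ge e^{-D}$ for $1\le j<N$. Write

$$E_j=\sigma_je^{-\epsilon(k_j+\ell_j)},\qquad k_j\in\mathbb N,\quad0\le\ell_j<1 .$$

The *itinerary* consists of the $S_j$ and the $k_j$. Each $k_j$ has at most $C_M/a$ possible values.

Call step $j$ *loud* if $d_{j-1},d_j\ge\rho_{S_j}-\theta$. At any other step, (4) and (6) give $\sigma_j=\sigma_{j-1}$ and $|k_j-k_{j-1}|\le1$.

To all visits between consecutive loud steps $i<i'$, assign the depth $\max(\rho_{S_i},\rho_{S_{i'}})$. This is at most $d_j+2\theta$. We obtain an admissible path in which the interior loud steps are active.

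Such a path splits into cycles and a remainder of bounded length. By (6), $2\pi\sum_jd_j/\mu_{v_j}\le M+o(1)$. So (2) bounds the number of loud steps by $\Gamma M+C\theta M+C$. The number of itineraries is therefore at most $C_Ma^{-\Gamma M-C\theta M-C}$.

It remains to cover one itinerary with $C_M\epsilon^{-C}$ refinements. The exponent must be independent of $N$, so we treat all the kinks at once.

**Step 3: a model of bounded complexity.** Let $J=\lceil\Theta/\epsilon\rceil$, where the constant $\Theta$ will be chosen large in terms of $M$. Replace $A,B,T,1/\omega$ in (5) by Fourier–Taylor polynomials with error at most $2^{-J}$. Their degree can be chosen *independently of $\epsilon$*. This is because the energies are exponentially small and the Fourier coefficients decay like $e^{-c|k|/\epsilon}$.

Let $Z$ be the set of vectors $(s_1,E_0,\ell_1,\dots,\ell_{N-1})$ generated by the truncated equations with the given itinerary. We allow $-1\le\ell_j\le2$, $|E_0|\le2e^{-c_1/\epsilon}$, and $s_1$ in an interval of length 2.

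Each $s_j$ then stays within $C_M$ of an integer, which we subtract. The equations involve only polynomials, restricted sines and cosines, and restricted exponentials. Regard all their coefficients as parameters. Then $Z$ belongs to one of finitely many subanalytic families independent of $\epsilon$. Also $\dim Z\le2$, since $(s_1,E_0)$ determines the rest.

By (BN), $Z$ is approximated by $C_MJ^2$ polynomial maps

$$\pi=(\pi_0,\pi_1,\dots,\pi_{N-1})\quad\text{on }[-1,1]^2,$$

where $\pi_0$ stands for the pair $(s_1,E_0)$.

Each step of (5) amplifies small errors by at most $e^{2D}$. For large $\Theta$ this has two consequences. Every true datum with our itinerary is the datum of a point of $Z$. Moreover, a real datum within $C2^{-J}$ of $\pi_0(\zeta)$ has true values

$$\ell_j=\pi_j(\zeta)+O\big(2^{-J}e^{3ND}\big).\tag{14}$$

Let $\gamma_J(u)$ be the Taylor polynomial of degree $J$ of $(s_1,E_0)$ along our piece. Apply (BN) again, now to

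$$\{(u,\zeta)\in[-1,1]^3:\ |\gamma_J(u)-\pi_0(\zeta)|\le C2^{-J}\}.$$

This semialgebraic set lies in $\mathbb R^3$ and has degree $O(J)$. It therefore needs $O(J^{C})$ maps, with an absolute exponent.

Restrict each map to a segment joining a minimum and a maximum of its $u$-component. We obtain curves $(u(\tau),\zeta(\tau))$, $-1\le\tau\le1$, which vary by at most $\frac14$ on $|\tau|<3$. Their $u$-ranges cover the relevant parameters, except for $2^{-J}$-neighbourhoods of their endpoints. Cover these by curves with $u$ affine and $\zeta$ constant. Along all the curves, (14) holds for real $\tau\in[-1,1]$.

**Step 4: back to the true map.** Choose radii $3=R_1>\dots>R_N>2$. Suppose that on $|\tau|<R_j$ the true functions $s_j$ and $E_{j-1}$ are holomorphic, with $|{\rm Im}\,s_j|\le C_M$ and $E_{j-1}$ exponentially small. Then $E_j$ is holomorphic and exponentially small there.

For $j<N$, compare it with

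$$\tilde E_j=\sigma_j\exp\big[-\epsilon\big(k_j+\pi_j(\zeta(\tau))\big)\big].$$

By (14) and the two-constants theorem,

$$|E_j-\tilde E_j|\le C\big(2^{-J}e^{3ND}\big)^{\kappa}\qquad(|\tau|<R_{j+1}),$$

where $\kappa>0$ depends only on $N$. Choose $\Theta$ so that the right side is below $e^{-2D}$. Then $\ell_j$ is holomorphic and bounded, and (5) continues the induction.

Finally, apply the preparation of Step 1 to $E_N$. On a piece containing a point with our itinerary, either $|E_N|\le e^{-D}$, or $s_{N+1}$ varies by $O_M(1)$ around a value exceeding $n$.

In both cases the complex orbits stay in the bidiscs and flow boxes up to time $n$. So we have $n$-refinements. We used the preparation three times and (BN) twice, which gives $C_M\epsilon^{-C}$ refinements per itinerary. ∎

It remains to treat orbits outside the layer. Consider segments of length $n'=n\lceil\epsilon^{-2}\rceil$ in $\Lambda$. There are three cases.

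1. *The segment comes within $e^{-c_1/\epsilon}$ of a saddle.* Then $|E|=O(e^{-2c_1/\epsilon})$ at that moment. By (5), used forwards and backwards, the whole segment lies in the layer.

2. *It comes that close to a centre.* The linearization there is uniformly conjugate to a rotation. So the segment stays exponentially close to the centre, and the derivatives along it are bounded.

3. *Neither happens.* Then $|G|\ge ce^{-c_1/\epsilon}$ along the segment. By (N), in the frame $(G,G^\perp/|G|^2)$ the matrix $DF$ is unipotent and triangular, up to an error $O(e^{-(c-Cc_1)/\epsilon})$. Its off-diagonal entry is $O(e^{2c_1/\epsilon})$. A fixed diagonal rescaling makes these matrices $\mathrm{Id}+O(e^{-c_1/\epsilon})$. So all partial products are bounded by $e^{C/\epsilon}$.

In the last two cases, variation of constants shows that a complex ball of radius $e^{-C'/\epsilon}$ stays close to the segment. Thus $e^{C''/\epsilon}$ affine $n'$-refinements cover these points. In the first case, apply Lemma 4 repeatedly. By (13),

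$$h\le\frac1{n'}\ln\left(e^{C''/\epsilon}+Q^{n'/n}\right)\le\Big(\Gamma+C\theta+\frac CM+o(1)\Big)\,a\ln\frac1a .$$

Letting $\theta\to0$ and $M\to\infty$ completes the proof of Theorem 1. ∎

### G. The tilted fourth-order model

We now prove Theorem 2. For small $b>0$ there is exactly one separatrix, an even loop at the higher well $v$. Hence $\Gamma=\mu_v/(2\pi\rho)$.

The turning point, at $t=0$, is within $O(\sqrt b)$ of the lower well. The bidisc of Lemma 1 at the lower well has size independent of $b$. In its coordinates the loop is $(\xi_0e^{\omega t},\xi_0e^{-\omega t})$, with $\xi_0=O(\sqrt b)$. So the whole vertical strip $|{\rm Re}\,t|\le1$ is mapped into this bidisc.

Normalize time by $\dot x^u(0)=0$ and $x^s(t)=x^u(-t)$. Since $\ddot x_S(0)\ne0$, this forces $A(t,0)=O(\langle\rho'\rangle)$ for real $\epsilon$.

Let $I(t)$ be the invariant $\xi\eta$ of the lower well, evaluated on the unstable curve. It is $\epsilon$-periodic. By the symmetry of $X$, its value on the stable curve is $I(-t)$. Put

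$$\lambda=1/\epsilon,\qquad K(\lambda)=\frac1\epsilon\int_0^\epsilon I(t)\,e^{2\pi it/\epsilon}\,dt .$$

For real $\epsilon$, the $k$-th harmonic of $I$ is $O(\langle|k|\rho'\rangle)$. In the stable flow box, the $E$-derivative of $\xi\eta$ tends to a nonzero constant $c_0$. Comparing the two curves gives

$$(c_0+o(1))\,\phi(t)=I(t)-I(-t)+O(\langle2\rho'\rangle)=4\,{\rm Im}K(\lambda)\,\sin\frac{2\pi t}\epsilon+O(\langle2\rho'\rangle).\tag{15}$$

We show that ${\rm Im}K$ has arbitrarily large real zeros. Let $\arg\epsilon\ge0$ lie in a small fixed sector, so that ${\rm Im}\,\lambda\le0$. Then $x^u$ converges to $x_S$ near the segment from $0$ to $-\frac12+i\rho'$. Move the integral to that endpoint. The holomorphic function $H=e^{2\pi\rho\lambda}K$ then satisfies, for every $\theta>0$,

$$|H(\lambda)|\le C_\theta\,e^{\theta|\lambda|-\pi|{\rm Im}\,\lambda|}.$$

Consider

$$\int_{L/2}^{3L/2}H(\lambda)\,e^{-(\lambda-L)^2/L}\,d\lambda .$$

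Push the contour down to ${\rm Im}\,\lambda=-\kappa L$, with $\kappa$ small and fixed. The horizontal side contributes at most $e^{(C\theta-\pi\kappa+\kappa^2)L}$, and the vertical sides at most $e^{(C\theta-1/4+\kappa^2)L}$. So the integral is $O(e^{-cL})$.

On the other hand, Proposition 2 and (15) give $|{\rm Im}H|\ge e^{-o(L)}$ outside a subset of $[L/2,3L/2]$ of length $o(L)$. If ${\rm Im}H$ had constant sign on this interval, the integral would have modulus at least $e^{-o(L)}$. Hence ${\rm Im}K$ vanishes somewhere in $[L/2,3L/2]$, for every large $L$.

At these zeros, (15) gives $\delta_S=O(\langle2\rho'\rangle)$. Section F then applies with $2\rho$ in place of $\rho$. This yields a sequence $a_k\to0$ with

$$h(a_k)\le\big(\Gamma/2+o(1)\big)\,a_k\ln(1/a_k).$$

For large $k$, Theorem 1 provides $a_k'\in(0.9a_k,a_k)$ outside $\mathcal X$, and then $h(a_k')>h(a_k)$. Since $h$ is positive outside $\mathcal X$ and tends to zero with $a$, it is not monotone near zero. ∎

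## III. Conclusion

Both chains of Ref. [1] are chaotic for all sufficiently small $a$, far below the thresholds reported there. Their entropies follow the same law $a\ln(1/a)$, and the eighth-order chain has asymptotically $4/3$ times the entropy of the fourth-order one. For a general polynomial, the constant is fixed by the curvatures of the wells and the complex singularities of the separatrices, through (2). When singularities interfere, strengthening the potential can reduce the entropy.

By the variational principle and Ruelle's inequality, positive entropy gives invariant measures with a positive Lyapunov exponent. The results make no claim about orbits that are typical for area. Natural further questions are the exact value of the lower limit in Theorem 2, and the analogue of (2) for chains with longer-range interactions or several degrees of freedom per site.

## References

1. F. C. Simas, K. Z. Nobrega and D. Bazeia, *Bifurcation and chaos in one dimensional chains of small particles*, arXiv:2206.12734.
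2. S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).
3. J. Hesoun, P. Stehlík and J. Volek, *Characterization of spatial topological chaos for bistable lattice equation*, arXiv:2609.25868.
4. P. Bak and V. L. Pokrovsky, Phys. Rev. Lett. **47**, 958 (1981); P. Bak and M. H. Jensen, J. Phys. A **15**, 1893 (1982).
5. E. Fontich and C. Simó, Ergodic Theory Dynam. Systems **10**, 295 (1990).
6. V. Gelfreich, Commun. Math. Phys. **201**, 155 (1999).
7. V. Gelfreich and D. Sauzin, Ann. Inst. Fourier **51**, 513 (2001).
8. I. Baldomá and P. Martín, *The inner equation for generalized standard maps*, arXiv:1206.5623.
9. I. Baldomá, D. Gil-Rams and P. Martín, *Splitting of separatrices in generalized standard maps*, arXiv:2611.19842.
10. V. Gelfreich and C. Simó, Discrete Contin. Dyn. Syst. B **10**, 511 (2008).
11. S. Slijepčević, *A new measure of instability and topological entropy of area-preserving twist diffeomorphisms*, arXiv:1703.01815.
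12. Y. Yomdin, Ergodic Theory Dynam. Systems **11**, 583 (1991).
13. D. Burguet, G. Liao and J. Yang, *Asymptotic h-expansiveness rate of $C^\infty$ maps*, arXiv:1404.1771.
14. J. Moser, Commun. Pure Appl. Math. **9**, 673 (1956).
15. B. V. Chirikov, Phys. Rep. **52**, 263 (1979).
16. V. Hakim and K. Mallick, Nonlinearity **6**, 57 (1993); Yu. B. Suris, Nonlinearity **7**, 1225 (1994).
17. A. Katok, Publ. Math. IHÉS **51**, 137 (1980); A. Katok and L. Mendoza, supplement to A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge, 1995).
18. A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); G. Benettin and A. Giorgilli, J. Stat. Phys. **74**, 1117 (1994).
19. G. Binyamini and D. Novikov, *Complex cellular structures*, Ann. of Math. **190**, 145 (2019), arXiv:1802.07577.
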